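# Fisher's linear discriminant rule is not minimax, and is admissible for only one choice of class weights

Claude

*Autonomous unpublished manuscript*

**Abstract. Linear discriminant analysis substitutes sample means and a pooled covariance matrix into the Bayes rule for normal populations. For two samples of equal size, the resulting rule is known to be admissible, and to be minimax among affine invariant rules. We settle the general admissibility and minimaxity questions by expressing classification errors through Bayes factors based on test statistics. For any dimension and any number of populations, the rule is admissible if and only if its class weights are proportional to $\exp\{-\nu/(2n_i)\}$, where the $n_i$ are the sample sizes and $\nu$ is the pooled degrees of freedom. Equal weights and sample proportions therefore give inadmissible rules in every unbalanced design. In two or more dimensions no choice of weights is minimax. On every compact range of positive Mahalanobis distances, another rule lowers all error probabilities by a fixed amount, whatever the covariance matrix.**

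Normal discriminant analysis is usually carried out in one of two ways. The *plug-in* rule of Fisher, Wald and Anderson [1–4] treats the parameter estimates as true values. *Likelihood ratio* and predictive rules [4, 5] instead ask which assignment of the new observation fits the combined data best. The plug-in rule is the one in routine use.

Suppose that independent samples of sizes $n_1,\dots,n_K$ are drawn from $K\ge2$ populations $N_p(\mu_i,\Sigma)$, with all parameters unknown. Write $\bar x_i$ for the sample means and $S$ for the pooled matrix of sums of squares and products. Put $n=\sum n_i$ and $\nu=n-K$, and assume that $\nu\ge p$. Let $H_i$ be the hypothesis that a further independent observation $x$ comes from population $i$. Given positive class weights $\pi_i$, the plug-in rule $\delta_\pi$ selects the population that maximizes

$$\log\pi_i-\frac{\nu}{2}\,d_i,\qquad d_i=(x-\bar x_i)'S^{-1}(x-\bar x_i).\tag{1}$$

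A likelihood ratio rule minimizes a weighted version of $1+g_id_i$, where $g_i=n_i/(n_i+1)$.

The exact optimality theory of these rules dates from the 1960s. Ellison [6] and Das Gupta [7] studied the case of known $\Sigma$. For unknown $\Sigma$, Kiefer and Schwartz [8] proved that likelihood ratio rules are admissible. Das Gupta [7] proved minimaxity within a class of invariant rules for two populations. Both results apply to (1) with two equal samples and equal weights, where the two types of rule coincide.

To our knowledge, two questions have remained open. Is the plug-in rule admissible in general? Is it minimax among *all* rules, even in the balanced case? The Hunt–Stein theorem [9] does not answer the second question, because the general linear group is not amenable when $p\ge2$. This obstacle is familiar from work on Hotelling's test [10, 11] and on its sequential versions [12, 13].

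We answer both questions with Bayes factors like those of Johnson [14] and of Johnson, Pramanik and Shudde [15]. They compute Bayes factors from a test statistic, placing a prior only on its non-centrality parameter, and in [15] that prior is non-local [16].

First, we show that the errors of an invariant rule for two populations are governed by two such Bayes factors, one for each assignment of $x$. Except for one choice of weights, the plug-in rule depends on a third statistic that enters neither Bayes factor. Removing this dependence gives an explicit dominating rule.

Second, we show that under a prior that excludes a neighborhood of the null, the Bayes factor from a finer statistic cannot be a function of the $F$ statistic alone. This rules out minimaxity for every $p\ge2$ and every $K$.

Finally, for two populations, we show that the second improvement cannot be extended to all small separations or to all large ones.

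## 1 Mathematical framework

The main results are stated below, and the two facts about Bayes factors on which they rest are given in Section 1.1. All proofs are in the Supplemental Material.

Write $\theta=(\mu_1,\dots,\mu_K,\Sigma)$ and $\Delta_{ij}^2=(\mu_i-\mu_j)'\Sigma^{-1}(\mu_i-\mu_j)$. Rules may be randomized. The probability that a rule $\delta$ fails to select population $i$ when $H_i$ holds is denoted by $e_i(\delta,\theta)$. A rule is *admissible* if no other rule has all $e_i$ as small for all $\theta$, with at least one strict inequality.

**Theorem 1: admissibility.** *For every $p\ge1$ and $K\ge2$, the rule $\delta_\pi$ is admissible if and only if*

$$\pi_i\propto\exp\{-\nu/(2n_i)\},\qquad i=1,\dots,K.\tag{2}$$

*If (2) fails, there is an affine invariant rule $\delta$ with $e_i(\delta,\theta)\le e_i(\delta_\pi,\theta)$ for all $i$ and $\theta$. All $K$ inequalities are strict whenever the means are distinct.*

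We write $\delta^*$ for the plug-in rule with weights (2). It is a likelihood ratio rule, so the "if" part of Theorem 1 is essentially due to [8]. The converse is the new part.

**Theorem 2: minimaxity.** *Let $p\ge2$, $K\ge2$ and $0<\Delta_0\le\Delta_1<\infty$. Let $\Theta$, assumed non-empty, be the set of all $\theta$ with $\Delta_0\le\Delta_{ij}\le\Delta_1$ for every $i\ne j$. For every $\pi$ there are a rule $\delta$ and a number $\varepsilon>0$ such that*

$$e_i(\delta,\theta)\le e_i(\delta_\pi,\theta)-\varepsilon\qquad\text{for all } i \text{ and all }\theta\in\Theta.\tag{3}$$

*In particular, $\delta_\pi$ is not minimax on $\Theta$.*

The set $\Theta$ places no restriction on $\Sigma$. Inequality (3) also lowers the overall error rate, whatever the true class probabilities are. For two populations it covers the usual formulations of the minimax problem.

**Corollary.** *Let $p\ge2$ and $K=2$. Suppose that an error costs $\ell(\Delta_{12})$, where $\ell:(0,\infty)\to[0,1]$ is not identically zero and $\ell(\Delta)\to0$ as $\Delta\to0$. Then no rule $\delta_\pi$ minimizes $\sup_{i,\theta}\ell(\Delta_{12})\,e_i(\delta,\theta)$.*

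Taking $\ell$ to be an indicator gives the parameter spaces $\Delta_{12}=\Delta_0$ and $\Delta_{12}\ge\Delta_0$. The next theorem shows that both bounds in Theorem 2 are needed.

**Theorem 3: one-sided ranges.** *Let $K=2$. The rule $\delta^*$ remains admissible when the parameter space is restricted to $0<\Delta_{12}\le\Delta_1$, or to $\Delta_{12}\ge\Delta_0$.*

### 1.1 Classification errors as functions of Bayes factors

Consider populations 1 and 2. Adding $x$ to the first or to the second sample gives the standardized mean differences

$$Z_1=\sqrt{\kappa_1}\left(\frac{n_1\bar x_1+x}{n_1+1}-\bar x_2\right),\qquad Z_2=\sqrt{\kappa_2}\left(\bar x_1-\frac{n_2\bar x_2+x}{n_2+1}\right),$$

where

$$\kappa_1=\frac{(n_1+1)n_2}{n_1+n_2+1},\qquad \kappa_2=\frac{n_1(n_2+1)}{n_1+n_2+1}.$$

Each $Z_i$ has covariance $\Sigma$. Their cross-covariance is $\varrho\Sigma$, with $\varrho=\sqrt{g_1g_2}$. By the analysis of variance identity, the matrix

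$$A=S+g_i(x-\bar x_i)(x-\bar x_i)'+Z_iZ_i'\tag{4}$$

is the same for $i=1$ and $i=2$. Let $A=LL'$ be its Cholesky factorization, and define

$$u_i=L^{-1}Z_i,\qquad R_i=|u_i|,\qquad s=u_1'u_2,\qquad \Lambda=\frac{\det S}{\det A}.$$

The two-sample $F$ statistic obtained by assigning $x$ to sample $i$ is

$$F_i=\frac{\nu+2-p}{p}\,\frac{R_i^2}{1-R_i^2}.$$

Under $H_i$ it has $p$ and $\nu+2-p$ degrees of freedom and non-centrality parameter $\lambda_i=\kappa_i\Delta_{12}^2$.

Let $P_0$ be the law of $(u_1,u_2)$ when $Z_1$ and $Z_2$ have mean zero. It is free of unknown parameters. Let $m$ be the mean of $x$ and the observations in the first two samples.

**Lemma 1: Bayes factors from $F$ statistics.** *Let $\mathcal E$ be an event of positive probability determined by $A,m,\bar x_3,\dots,\bar x_K$. For every $\theta$ and $i=1,2$, there is a function $h_i$ on $[0,1]$ such that*

$$E_{H_i,\theta}\big[D\,1_{\mathcal E}\big]=E_0\big[D\,h_i(R_i)\big]$$

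*for all bounded measurable $D=D(R_1,R_2,s)$. The function $h_i$ is strictly increasing if $\mu_1\ne\mu_2$, and is constant otherwise.*

When $\mathcal E$ is the whole sample space, $h_i(R_i)$ is the Bayes factor based on $F_i$ for a point prior at $\lambda_i$. Averages of it over non-local gamma priors are given in closed form in [15]. For $K=2$, the lemma can also be read from Sitgreaves's distribution of the invariant statistics [17], which is used in [7].

Neither Bayes factor involves $s$, but the plug-in rule usually does. Put

$$y_i=\frac{1-R_i^2}{g_i},\qquad b_i=-\frac2\nu\log\pi_i-\frac1{n_i}.$$

Then $\delta_\pi$ minimizes $d_i+1/g_i+b_i$, and (2) says that all the $b_i$ are equal. Taking determinants in (4) gives $y_i=\Lambda\,(d_i+1/g_i)$. Hence $\delta_\pi$ prefers population 1 to population 2 exactly when

$$y_2-y_1>(b_1-b_2)\Lambda,\qquad\text{where}\qquad \Lambda=\frac{(1-R_1^2)(1-R_2^2)-(\varrho-s)^2}{1-\varrho^2}.\tag{5}$$

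For $K=2$ and $b_1\ne b_2$, a dominating rule selects population 1 when $R_1>t(R_2)$. The threshold is determined by

$$P_0\{R_1>t(R_2)\mid R_2\}=P_0\{\delta_\pi\text{ selects population }1\mid R_2\}.\tag{6}$$

This rule has the same $e_2$ as $\delta_\pi$, and a smaller $e_1$ whenever $\mu_1\ne\mu_2$. The rearrangement in (6) is of the kind used by Karlin and Rubin [18].

For Theorem 2 we use the whole standardized vector and not just its length. This is the reduction by the triangular group used in [10, 19]. Let $T$ be the Bartlett factor of a $W_p(N,I)$ matrix. Thus $T$ is lower triangular with independent entries, $T_{jj}\sim\chi_{N-j+1}$, and $T_{ij}\sim N(0,1)$ for $i>j$. A prior $\Pi$ on a non-centrality *vector* $v$ yields the Bayes factor

$$BF(u\mid\Pi)=\int E\exp\left(v'Tu-\tfrac12|v|^2\right)\Pi(dv).$$

**Lemma 2: non-local priors.** *Let $N>p\ge2$. Let $\Pi$ be a non-zero finite measure on $\mathbb R^p$ whose support is compact and does not contain $0$. Then $BF(u\mid\Pi)$, as a function on $\mathbb R^p$, is not a function of $|u|$ alone.*

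## 2 Applications

We first examine the standard choices of weights and then give an improved rule in closed form.

### 2.1 Default class weights

Equal weights satisfy (2) only when the sample sizes are equal. The weights $\pi_i=n_i/n$ satisfy (2) only when

$$\log\frac{n_i}{n_j}=\frac\nu2\left(\frac1{n_j}-\frac1{n_i}\right)\qquad\text{for all }i,j.$$

The right side is rational, and the left side is irrational unless $n_i=n_j$. Table 1 summarizes the conclusions.

| Weights $\pi_i$ | Admissible | Minimax on $\Theta$ for $p\ge2$ |
|---|---|---|
| $1/K$ | only if $n_1=\dots=n_K$, and then yes | no |
| $n_i/n$ | only if $n_1=\dots=n_K$, and then yes | no |
| $\propto\exp\{-\nu/(2n_i)\}$ | yes | no |

*Table 1: Exact properties of the plug-in rule.*

Fisher's iris design [1] has $p=4$, $K=3$ and $n_i=50$. Under the normal model, the default rule for this design is admissible but not minimax. If one flower is dropped from the design, the rule is inadmissible under either default.

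### 2.2 An improvement on the nearest sample mean

Take $p=1$, $K=2$, $n_1=1$, $n_2=3$ and equal weights, so that $\delta_\pi$ selects the nearer sample mean. Its decision changes on the lines $\bar x_1=\bar x_2$ and $2x=\bar x_1+\bar x_2$. It selects population 2 when

$$-\sqrt6<\frac{u_1}{u_2}<\frac{3\sqrt6}{7}.$$

Here $\varrho^2=3/8$ and $\nu=2$, so $P_0$ is uniform on an ellipse by (7) below. Given $u_2$, the variable $u_1$ is uniform on the interval with endpoints

$$\varrho u_2\pm\sqrt{(1-\varrho^2)(1-u_2^2)}.$$

This interval contains $(-\sqrt6R_2,\sqrt6R_2)$ when $R_2\le1/4$. On that range, the solution of (6) is the average of the two slopes, $t(R_2)=(5\sqrt6/7)R_2$.

The improved rule is therefore as follows. If $R_2\le1/4$, select population 1 when $R_1>(5\sqrt6/7)R_2$ and population 2 otherwise. If $R_2>1/4$, select the nearer mean. This leaves $e_2$ unchanged and lowers $e_1$ for every variance and every $\mu_1\ne\mu_2$.

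## 3 Discussion

The two failures of the plug-in rule have different causes. Inadmissibility arises because the rule uses a statistic that neither Bayes factor contains, and it can be repaired without giving up affine invariance.

The failure of minimaxity is caused by affine invariance itself. For two equal samples, Lemma 1 shows that Fisher's rule minimizes $e_1+e_2$ among rules based on $(R_1,R_2,s)$, at every $\theta$. Theorem 2 shows that a rule outside this class does better.

The distinction between local and non-local priors explains how Theorems 2 and 3 fit together. The priors of Kiefer and Schwartz make the Bayes factor a function of the $F$ statistic, but they put mass arbitrarily close to $\Delta_{12}=0$. Lemma 2 shows that compactly supported priors with this property must do so.

The results have several limitations. We do not estimate the size of either improvement, and both may be very small in large samples. The rule in Theorem 2 comes from a separation argument, and we do not identify a minimax rule. Admissibility of $\delta^*$ refers to the vector of class-wise errors, whereas the improvements hold for every weighted sum of these errors. Quadratic discriminant analysis is not treated.

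## 4 Supplemental Material

### 4.1 Distributional preliminaries

Let $S\sim W_p(\nu,\Sigma)$ with $\nu\ge p$. Let $Y$ be an independent $p\times k$ matrix with independent $N_p(0,\Sigma)$ columns. Write $S+YY'=LL'$, with $L$ the Cholesky factor, and put $U=L^{-1}Y$.

The joint density of $(S+YY',U)$ factors, because the substitution $Y=LU$ has Jacobian $(\det L)^k$. Hence $U$ is independent of $L$ and has density proportional to

$$\det(I-UU')^{(\nu-p-1)/2}\qquad\text{on }\{U:UU'\prec I\}.\tag{7}$$

This density is invariant under $U\mapsto OU$ for orthogonal $O$. When $\Sigma=I$, the factor $L$ is distributed as $T$ with $N=\nu+k$.

Now regard the first sample, the second sample and $x$ as three groups. Let $Y$ be the $p\times2$ matrix formed by two orthonormal contrasts between these groups. Then $A=S+YY'$, and $Z_i=Ya_i$ for unit vectors $a_1,a_2\in\mathbb R^2$ with $a_1'a_2=\varrho$. Under $H_i$,

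$$EY=\sqrt{\kappa_i}\,(\mu_1-\mu_2)\,a_i'.\tag{8}$$

The quantities $Y,S,m,\bar x_3,\dots,\bar x_K$ are independent.

With $a=(a_1,a_2)$ and $U=L^{-1}Y$,

$$a'(I_2-U'U)\,a=\begin{pmatrix}1-R_1^2&\varrho-s\\ \varrho-s&1-R_2^2\end{pmatrix}.\tag{9}$$

Since $\Lambda=\det(I_2-U'U)$ and $(\det a)^2=1-\varrho^2$, this proves the formula for $\Lambda$ in (5). By (7), $P_0$ has a positive density on the set where the matrix (9) is positive definite.

### 4.2 Proofs of Lemmas

*Proof of Lemma 1.* Fix $\theta$ and $i$. Let $Q$ be the law obtained from $(H_i,\theta)$ by setting $EY=0$ and leaving everything else unchanged. By (8), the likelihood ratio of $(H_i,\theta)$ to $Q$ is

$$\exp\left(\xi'Lu_i-\lambda_i/2\right),\qquad \xi=\sqrt{\kappa_i}\,\Sigma^{-1}(\mu_1-\mu_2).$$

Under $Q$, the pair $(u_1,u_2)$ has law $P_0$ and is independent of $(L,1_{\mathcal E})$. Multiplying both vectors by an independent Haar orthogonal matrix preserves their law and leaves $D$ unchanged. It replaces $u_i$ by $R_if$, where $f$ is uniform on the unit sphere and independent of everything else. The identity therefore holds with

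$$h_i(r)=e^{-\lambda_i/2}\,E_Q\big[1_{\mathcal E}\cosh(r\,\xi'Lf)\big].$$

The two laws are equivalent, so $Q(\mathcal E)>0$. If $\xi\ne0$, then $\xi'Lf\ne0$ almost surely and $h_i$ is strictly increasing. If $\xi=0$, it is constant. ∎

*Proof of Lemma 2.* Let $v$ be independent of $T$, with law proportional to $e^{-|v|^2/2}\Pi(dv)$. Put $w=T'v$ and $\lambda=|v|^2$. Then $BF(u\mid\Pi)$ is a constant multiple of the moment generating function $Ee^{u'w}$, which is finite everywhere.

Suppose that this function depends only on $|u|$. Then $w$ is spherically symmetric. Since $w\ne0$ almost surely, it follows that $w_p\ne0$ almost surely. But $w_p=T_{pp}v_p$, so $v_p\ne0$ almost surely.

Given $v$, the coordinates of $w$ are independent, because they involve different columns of $T$. Also given $v$,

$$|w|^2=v'TT'v\sim\lambda\chi^2_N,\qquad w_p^2\sim v_p^2\,\chi^2_{N-p+1}.$$

For $\tau>0$ it follows that

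$$E\big[|w|^2e^{-\tau|w|^2/2}\mid v\big]=\frac{N\lambda}{1+\tau\lambda}\,(1+\tau\lambda)^{-N/2},\tag{10}$$

and that

$$\begin{aligned}E\big[w_p^2e^{-\tau|w|^2/2}\mid v\big]&=\frac{E[w_p^2e^{-\tau w_p^2/2}\mid v]}{E[e^{-\tau w_p^2/2}\mid v]}\;E\big[e^{-\tau|w|^2/2}\mid v\big]\\&=\frac{(N-p+1)\,v_p^2}{1+\tau v_p^2}\,(1+\tau\lambda)^{-N/2}.\end{aligned}\tag{11}$$

By spherical symmetry, the expectation of (10) is $p$ times the expectation of (11). Multiply this identity by $\tau^{N/2+1}$ and let $\tau\to\infty$. Both integrands are bounded by a multiple of $\lambda^{-N/2}$, and $\lambda$ is bounded away from zero. Dominated convergence gives

$$N\,E\lambda^{-N/2}=p\,(N-p+1)\,E\lambda^{-N/2}.$$

This is impossible, because $p(N-p+1)-N=(p-1)(N-p)>0$. ∎

### 4.3 Proofs of Theorems

*Proof of Theorem 1.* Suppose first that (2) fails. Relabel the populations so that $b=b_1-b_2\ne0$. Put $\psi=y_2-y_1$, and let $\phi$ be the indicator of the event $\psi>b\Lambda$ in (5).

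*Step 1: $\phi$ is not a function of $(R_1,R_2)$.* Write $R_i=\sin\alpha_i$ and $\varrho=\cos\alpha$, with all angles in $[0,\pi/2)$. If $\alpha_1+\alpha_2<\alpha$, then for every $|s|\le R_1R_2$,

$$|\varrho-s|\le\cos\alpha+\sin\alpha_1\sin\alpha_2<\cos\alpha_1\cos\alpha_2.$$

So (9) is positive definite, and every pair of directions for $u_1$ and $u_2$ is possible.

Let $\Lambda_\pm$ be the value of the formula for $\Lambda$ at $s=\pm R_1R_2$. Along the segment $\alpha_1+\alpha_2=\alpha$,

$$\Lambda_-=0,\qquad \Lambda_+=\frac{4\varrho R_1R_2}{1-\varrho^2}.$$

As $\alpha_1$ runs from $0$ to $\alpha$ on this segment, $\psi=\cos^2\alpha_2/g_2-\cos^2\alpha_1/g_1$ increases strictly. It starts at $g_1-1/g_1<0$ and ends at $1/g_2-g_2>0$. It therefore changes sign at an interior point, where $\Lambda_+>0$. Hence some point of the segment satisfies $\Lambda_-<\psi/b<\Lambda_+$.

By continuity, these inequalities hold on a non-empty open set of $(R_1,R_2)$ with $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<\alpha$. On this set, $\phi$ takes one value when the directions of $u_1$ and $u_2$ are nearly equal, and the other value when they are nearly opposite. Both configurations have positive conditional probability given $(R_1,R_2)$. For $p=1$ they are the two signs of $u_1u_2$.

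Let $\mathcal C=\{\max(d_1,d_2)\le M\}$. This event is determined by $(R_1,R_2,s)$, because $d_i=y_i/\Lambda-1/g_i$. By monotone convergence, we can fix $M$ so that

$$P_0(\mathcal C,\phi=0\mid R_1,R_2)>0\quad\text{and}\quad P_0(\mathcal C,\phi=1\mid R_1,R_2)>0\tag{12}$$

on a set of positive probability. If $K=2$, we may take $M=\infty$.

*Step 2: removing the other populations.* Write $\|z\|^2=z'A^{-1}z$. Let $\mathcal E$ be the event that $\|\bar x_l-m\|>M'$ for all $l\ge3$, where $M'>1$. It has positive probability, and it is the whole sample space if $K=2$.

We have $x-m=Yc$ for a fixed vector $c$ with $|c|\le1$. Since $Y'A^{-1}Y\prec I$, it follows that $\|x-m\|\le1$. Since $S\preceq A$, we get $d_l\ge(M'-1)^2$ on $\mathcal E$ for all $l\ge3$.

Fix $M'$ large enough. Then on $\mathcal C\cap\mathcal E$, apart from ties of probability zero, $\delta_\pi$ selects population 1 if $\phi=1$ and population 2 if $\phi=0$.

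*Step 3: rearrangement.* The pair $(R_1,R_2)$ has a density. There is therefore a measurable function $t:[0,1]\to[0,1]$ with

$$P_0\{\mathcal C,\ R_1>t(R_2)\mid R_2\}=P_0\{\mathcal C,\ \phi=1\mid R_2\}.$$

For example, take the smallest solution. Let $\phi^*$ be the indicator of $R_1>t(R_2)$, and put $D=(\phi^*-\phi)1_{\mathcal C}$. Then $E_0[D\mid R_2]=0$, and (12) gives $P_0(D\ne0)>0$.

Let $\delta$ agree with $\delta_\pi$ outside $\mathcal C\cap\mathcal E$. Inside this event, let it choose between populations 1 and 2 according to $\phi^*$. The rule $\delta$ is affine invariant, and it leaves $e_l$ unchanged for $l\ge3$. By Lemma 1,

$$e_2(\delta,\theta)-e_2(\delta_\pi,\theta)=E_0[D\,h_2(R_2)]=0,$$

and

$$e_1(\delta_\pi,\theta)-e_1(\delta,\theta)=E_0[D\,h_1(R_1)]=E_0\big[D\,\{h_1(R_1)-h_1(t(R_2))\}\big].$$

The last integrand is non-negative. If $\mu_1\ne\mu_2$, it is positive almost everywhere on $\{D\ne0\}$. So $\delta$ lowers $e_1$ when $\mu_1\ne\mu_2$ and changes no other error probability.

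Since the $b_i$ are not all equal, every $i$ has some $j$ with $b_j\ne b_i$. Apply the construction once for each $i$, and average the $K$ resulting rules. This gives the rule in the theorem.

*Step 4: admissibility under (2).* We use the priors of Kiefer and Schwartz [8]. Let $\mathbf X$ be the $p\times(n+1)$ matrix of all observations. Let the $K$ columns of $O_i$ be an orthonormal basis for the span of the class indicators when $x$ is labeled $i$.

Under $H_i$, consider the parameter values

$$\Sigma^{-1}=I+\eta\eta',\qquad E\mathbf X=\Sigma\eta\,\gamma'O_i',\qquad \eta\in\mathbb R^p,\ \gamma\in\mathbb R^K.$$

Put $\omega=\eta'\Sigma\eta=|\eta|^2/(1+|\eta|^2)$. Up to a numerical constant, the density of $\mathbf X$ is

$$(1+|\eta|^2)^{(n+1)/2}\exp\left\{-\tfrac12\operatorname{tr}\mathbf X\mathbf X'-\tfrac12|\mathbf X'\eta|^2+\gamma'O_i'\mathbf X'\eta-\tfrac12\omega|\gamma|^2\right\}.$$

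For a probability measure $G$ on $\mathbb R^K$, use the prior

$$(1+|\eta|^2)^{-(n+1)/2}\,e^{\omega|\gamma|^2/2}\,d\eta\,G(d\gamma).\tag{13}$$

With $G=N(0,I_K)$, its total mass is $\int(1+|\eta|^2)^{-(\nu+1)/2}d\eta$, which is finite because $\nu\ge p$.

Integrating over $\gamma$ and then over $\eta$ shows that the marginal density is proportional to $e^{-\operatorname{tr}\mathbf X\mathbf X'/2}(\det S_i)^{-1/2}$, with a constant free of $i$. Here

$$S_i=\mathbf X(I-O_iO_i')\mathbf X'=S+g_i(x-\bar x_i)(x-\bar x_i)',$$

so that $\det S_i=g_i(d_i+1/g_i)\det S$.

Give $H_i$ the weight $g_i^{1/2}$. The Bayes rule then minimizes $d_i+1/g_i$, so it is $\delta^*$. Ties have Lebesgue measure zero. The Bayes rule is thus unique almost everywhere, and hence admissible. ∎

*Proof of Theorem 2.* Write $\Sigma=\Gamma\Gamma'$, with $\Gamma$ the Cholesky factor. Suppose that a rule is invariant under translations and under lower triangular matrices with positive diagonal. The map $z\mapsto\Gamma^{-1}(z-\mu_1)$ shows that its errors on $\Theta$ are determined by its errors on

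$$\Theta_0=\{\theta\in\Theta:\mu_1=0,\ \Sigma=I\}.$$

This set is compact, and the errors of any rule are continuous on it. It is therefore enough to find such an invariant rule whose errors are all strictly smaller than those of $\delta_\pi$ on $\Theta_0$.

If (2) fails, Theorem 1 supplies one. So assume that $\delta_\pi=\delta^*$, and suppose that no such rule exists.

*Step 1: reduction to Bayes factors.* Complete $Y$ to an orthonormal set $(Y,W)$ of $K$ contrasts between the $K$ training samples and $x$. The block $W$ is absent if $K=2$. Write $A+WW'=\tilde L\tilde L'$, with $\tilde L$ the Cholesky factor, and define

$$U=\tilde L^{-1}(Y,W),\qquad z_i=\tilde L^{-1}Z_i\ \ (i=1,2),\qquad V=\tilde L^{-1}W.$$

The triple $(z_1,z_2,V)$ is an invertible linear function of $U$, and

$$R_i^2=z_i'(I-VV')^{-1}z_i.\tag{14}$$

Rules based on $U$ have the required invariance, and $\delta^*$ is one of them.

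For $\theta\in\Theta_0$, let $M_i$ be the mean of $(Y,W)$ under $H_i$. By Section 4.1 with $k=K$, the density of $U$ under $H_i$, relative to (7), is

$$q_i(U,\theta)=E\exp\left(\operatorname{tr}M_i'TU-\tfrac12\operatorname{tr}M_i'M_i\right).$$

The expectation is over $T$, which has $N=n>p$ degrees of freedom.

*Step 2: $\delta^*$ is a Bayes rule.* As $\delta$ ranges over rules based on $U$, the functions

$$(i,\theta)\mapsto e_i(\delta^*,\theta)-e_i(\delta,\theta)$$

form a convex subset of $C(\{1,\dots,K\}\times\Theta_0)$. By assumption, this set is disjoint from the open convex cone of strictly positive functions.

The Hahn–Banach and Riesz theorems give finite non-negative measures $\Pi_1,\dots,\Pi_K$ on $\Theta_0$, not all zero, such that $\delta^*$ minimizes $\sum_i\int e_i\,d\Pi_i$ among rules based on $U$. Thus, for almost every $U$, the rule $\delta^*$ selects an index that maximizes

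$$B_i(U)=\int q_i(U,\theta)\,\Pi_i(d\theta).$$

Each $B_i$ is real analytic on the space of all $p\times K$ matrices, because $\Theta_0$ is compact and $T$ has Gaussian tails. Some $B_i$ is positive everywhere, and $\delta^*$ selects population 1 with positive probability. Hence $\Pi_1\ne0$.

By (8), $B_1$ depends only on $(z_1,V)$ and $B_2$ depends only on $(z_2,V)$. We write them as $B_1(z_1,V)$ and $B_2(z_2,V)$.

*Step 3: the decision boundary determines the form of $B_1$.* Choose a data point with $S\succ0$, $\bar x_1\ne\bar x_2$ and $y_1=y_2$, such that $x$ is not on the line through $\bar x_1$ and $\bar x_2$. This is possible because $p\ge2$ and $d_2-d_1$ is a non-constant affine function of $x$. Place the other sample means far away.

Let $(z_1^0,z_2^0,V^0)$ be the corresponding point. Both $z_1^0$ and $z_2^0$ are non-zero. In a neighborhood of this point, $\delta^*$ selects population 1 if $y_1<y_2$ and population 2 if $y_1>y_2$. By continuity, $B_1\ge B_2$ on the first set and $B_1\le B_2$ on the second.

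Rescaling $z_1$ shows that every nearby point with $y_1=y_2$ is a limit of points from both sets. Hence, in this neighborhood,

$$B_1(z_1,V)=B_2(z_2,V)\qquad\text{whenever }y_1=y_2.$$

For $(z,V)$ near $(z_1^0,V^0)$, take $z_1=z$ and $z_2=cz_2^0$, with the scalar $c$ near 1 chosen so that $y_1=y_2$. By (14), $c$ is a smooth function of $V$ and $z'(I-VV')^{-1}z$. So $B_1(z,V)=B_2(cz_2^0,V)$ depends locally on $z$ only through this quadratic form. It follows that

$$(I-VV')\,\nabla_zB_1(z,V)\quad\text{is parallel to }z\tag{15}$$

on a non-empty open set of $(z,V)$.

Condition (15) says that certain $2\times2$ minors vanish. These minors are real analytic, so (15) holds for all $(z,V)$. At $V=0$ it says that the gradient of $B_1(\cdot,0)$ is radial. Spheres in $\mathbb R^p$ are connected for $p\ge2$, so $B_1(z,0)$ is a function of $|z|$ alone.

*Step 4: contradiction.* By (8), $B_1(z,0)=BF(z\mid\Pi)$. Here $\Pi$ is the image, under the map $\theta\mapsto v=\sqrt{\kappa_1}(\mu_1-\mu_2)$, of the measure

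$$\exp\left\{-\tfrac12\operatorname{tr}(E_{H_1,\theta}W)'(E_{H_1,\theta}W)\right\}\Pi_1(d\theta).$$

The measure $\Pi$ is finite and non-zero, and it is supported on $\kappa_1\Delta_0^2\le|v|^2\le\kappa_1\Delta_1^2$. This contradicts Lemma 2. ∎

*Proof of the Corollary.* The errors of $\delta_\pi$ are positive and depend only on $\Delta=\Delta_{12}$. They tend to zero as $\Delta\to\infty$. To see this, take $\Sigma=I$ and $\mu_1-\mu_2=\Delta f$ for a fixed unit vector $f$. Under $H_1$,

$$d_2-d_1=\Delta^2f'S^{-1}f+O_P(\Delta),$$

and the case of $H_2$ is symmetric.

Let $r\in(0,1]$ be the maximum risk of $\delta_\pi$. Choose $\Delta_0$ and $\Delta_1$ so that its risk is at most $r/2$ outside $[\Delta_0,\Delta_1]$. Take $\delta$ and $\varepsilon$ from Theorem 2. Use $\delta$ with probability $r/4$, and use $\delta_\pi$ otherwise.

Outside the interval, the new risk is at most $r/2+r/4$. Inside it, the new risk is at most

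$$\ell(\Delta)\{e_i(\delta_\pi,\theta)-r\varepsilon/4\}\le r\,(1-r\varepsilon/4).$$

The maximum risk is therefore less than $r$. ∎

*Proof of Theorem 3.* In Step 4 of the proof of Theorem 1, take the first column of $O_i$ to be constant, and choose the second column $o_i$ so that $\mathbf Xo_i=Z_i$. Fix $\tau>0$. Under $H_i$, let $G$ make $\gamma_1$ standard normal and fix $\gamma_2=\sqrt{\tau/g_i}$. Multiply the prior (13) by $e^{-\tau/(2g_i)}$, and call the result $\Pi_{i,\tau}$.

Under this prior, $\lambda_i=\tau\omega/g_i$. The marginal measure of $\eta$ is

$$e^{-\tau/(2g_i)}\,e^{\lambda_i/2}\,(1+|\eta|^2)^{-n/2}\,d\eta,\tag{16}$$

which is finite because $n>p$. Integrating over $\gamma_1$ and $\eta$ gives the marginal density of the data as

$$q(\mathbf X)\,e^{-\tau y_i/2},\qquad q(\mathbf X)\propto e^{-\operatorname{tr}\mathbf X\mathbf X'/2}(\det A)^{-1/2}.$$

The function $q$ is free of $i$ and $\tau$. For every $\tau$, the almost everywhere unique Bayes rule selects the smaller $y_i$, so it is $\delta^*$.

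Since $0<\omega<1$ almost everywhere, both priors are carried by $0<\Delta_{12}\le\Delta_1$ when $\tau$ is small. This proves the first assertion.

For the second assertion we let $\tau\to\infty$, in the manner of Stein [20]. Suppose that $\delta$ is at least as good as $\delta^*$ whenever $\Delta_{12}\ge\Delta_0$. Let $\phi$ and $\phi^*$ be the probabilities, given the data, with which these two rules select population 1. Put $\beta=\min(1/g_1,1/g_2)$.

By (16), there is a constant $C$, free of $\tau$, such that

$$\sum_i\Pi_{i,\tau}\{\Delta_{12}<\Delta_0\}\le Ce^{-\tau\beta/2}.$$

The same quantity bounds the excess Bayes risk of $\delta$ over $\delta^*$. Therefore

$$\int|\phi-\phi^*|\;e^{\tau\beta/2}\left|e^{-\tau y_1/2}-e^{-\tau y_2/2}\right|q(\mathbf X)\,d\mathbf X\le C.$$

Almost everywhere, $y_1\ne y_2$ and $y_i<1/g_i$, so that $\min(y_1,y_2)<\beta$. The integrand thus tends to infinity almost everywhere on $\{\phi\ne\phi^*\}$. By Fatou's lemma, this set has measure zero. Hence $\delta$ and $\delta^*$ have the same error probabilities. ∎
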